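\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\makeatletter
\newcommand{\runinsections}{%
  \renewcommand{\@secnumfont}{\bfseries}%
  \renewcommand\section{\@startsection{section}{2}%
    \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
    {\normalfont\bfseries}}}
\makeatother

\begin{document}

\title[A short proof of the existence of $B$-root subgroups]
{A short proof of the existence of $B$-root subgroups on affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
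Let $X$ be an affine spherical variety of a connected reductive group~$G$ with a Borel subgroup~$B$.
We show that a $B$-semiinvariant vector field on~$X$ is locally nilpotent as soon as it fails to be tangent to some $B$-stable prime divisor.
Together with complete reducibility, this gives a short proof of the theorem of Avdeev and Zhgoon that each $G$-stable prime divisor is moved by a $B$-root subgroup.
Their sufficient condition for moving a color follows from an explicit formula.
Neither argument uses the local structure theorem, a slice theorem, or toric geometry.
\end{abstract}

\maketitle

\begingroup
\runinsections

\section{}

Let $G$ be a connected reductive group over an algebraically closed field $\KK$ of characteristic zero, with a Borel subgroup $B$ and a maximal torus $T \subset B$.
Let $X$ be an irreducible affine $G$-variety and put $A = \KK[X]$.
The group $G$ acts by conjugation on the space $\Der A$ of derivations of~$A$, which we also call vector fields on~$X$.
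This $G$-module is rational: if $V \subset A$ is a finite-dimensional $G$-submodule generating the algebra~$A$, then restriction to~$V$ embeds $\Der A$ into $V^* \otimes A$.

A linear operator $\partial$ on a $B$-module is \textit{$B$-normalized of weight}~$\mu$ if $b\partial b^{-1} = \mu(b)\partial$ for all $b \in B$.
Here $\mu$ belongs to the character lattice $\mathfrak X(B) = \mathfrak X(T)$.
The operator is \textit{locally nilpotent} if every vector is killed by one of its powers.
A nonzero $B$-normalized locally nilpotent derivation (LND) $\partial$ of~$A$ defines a one-parameter additive subgroup $H = \exp(\KK\partial) \subset \Aut(X)$ normalized by~$B$.
These are the \textit{$B$-root subgroups} of Arzhantsev and Avdeev~\cite{AA}, and the weight of $H$ is that of~$\partial$.

\section{}

In all that follows $X$ is \textit{spherical}: it is normal and $B$ has an open orbit in it.
In particular, two $B$-semiinvariant rational functions of the same weight are proportional.
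We write $\mathcal D^B$ and $\mathcal D^G$ for the sets of $B$-stable and $G$-stable prime divisors in~$X$; the \textit{colors} are the members of $\mathcal D^B \setminus \mathcal D^G$.

Let $D \in \mathcal D^B$ and let $I_D \subset A$ be its ideal.
A derivation $\partial \in \Der A$ is \textit{tangent} to~$D$ if $\partial(I_D) \subset I_D$.
A $B$-root subgroup $H$ \textit{moves} $D$ if $HD \ne D$, or equivalently, if its LND is not tangent to~$D$.
In that case the irreducible set $HD$ is dense in~$X$, so $H$ connects $D$ with the open $G$-orbit.

It was conjectured in~\cite{AA}, and proved there for horospherical~$X$, that each $D \in \mathcal D^G$ is moved by a $B$-root subgroup.
Avdeev and Zhgoon proved the conjecture together with an analogue for certain colors \cite[Cor.~2,~3]{AZ1}.
They use the local structure theorem to write an open subset of~$X$ as the product of a unipotent group and a toric variety.
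They then take an LND attached to a Demazure root and shift its weight until it extends to~$X$.
This requires knowing that a $G$-stable divisor determines its own extremal ray of a certain cone, a fact quoted from~\cite{AA}.
Their later proof~\cite{AZ2} follows the strategy of Shafarevich~\cite{Sha} and treats all orbits in the smooth locus.
It combines the local structure theorem with Luna's slice theorem and again ends with an extension step.

We work on $X$ itself.
The conjecture is proved in \S\S\,\ref{S_nilp},\,\ref{S_stable}, where the only tools from representation theory are the Lie--Kolchin theorem and complete reducibility.
Colors are treated in \S\,\ref{S_colors}.
The sufficient conditions on weights from \cite[Thms.~3,~4]{AZ1} are not needed for either result; we give short proofs of them in \S\,\ref{S_weights}.

\section{} \label{S_nilp}

We first observe that local nilpotency can be tested on $B$-eigenvectors.

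\begin{proposition} \label{prop_test}
Let $\partial$ be a $B$-normalized operator on a rational $B$-module~$W$.
If every $B$-eigenvector in~$W$ is killed by a power of~$\partial$, then $\partial$ is locally nilpotent.
\end{proposition}

\begin{proof}
Let $V \ne 0$ be a finite-dimensional $B$-submodule of~$W$.
By the Lie--Kolchin theorem $V$ contains a $B$-eigenvector, so $\dim \partial^k V < \dim V$ for some~$k$.
Since $\partial^k V$ is again a $B$-submodule, induction on the dimension shows that a power of $\partial$ kills~$V$.
\end{proof}

\begin{theorem} \label{thm_key}
Suppose that a $B$-normalized derivation $\partial$ of~$A$ is not tangent to some $D \in \mathcal D^B$.
Then $\partial$ is locally nilpotent, and hence defines a $B$-root subgroup moving~$D$.
\end{theorem}

\begin{proof}
Extend $\partial$ to the discrete valuation ring $A_{I_D}$, whose maximal ideal we denote by~$\mathfrak m$.
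Choose $t \in I_D$ with $\partial t \notin I_D$.
As $\partial(\mathfrak m^2) \subset \mathfrak m$, the element $t$ generates~$\mathfrak m$.
By the Lie--Kolchin theorem, $I_D$ contains a $B$-eigenvector~$h$.
Write $h = ut^n$, where $u$ is a unit of $A_{I_D}$ and $n > 0$.
Then
\[
\frac{\partial h}{h} = n\frac{\partial t}{t} + \frac{\partial u}{u}
\]
has order $-1$ along~$D$.

Now let $f \in A$ be any $B$-eigenvector with $\partial f \ne 0$.
The functions $\partial f / f$ and $\partial h / h$ are both $B$-semiinvariant of the same weight as~$\partial$, so they are proportional.
Thus $\partial f$ is a $B$-eigenvector in~$A$ with $\ord_D (\partial f) = \ord_D (f) - 1$.
Since regular functions have nonnegative order, we get $\partial^k f = 0$ for $k > \ord_D (f)$.
It remains to apply Proposition~\ref{prop_test}.
\end{proof}

\begin{remark}
For $G = T$, Theorem~\ref{thm_key} is part of the classical theory of Demazure roots~\cite{Dem}.
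In~\cite{AA}, necessary conditions on $B$-root subgroups are obtained by restricting their LNDs to the span of the $B$-eigenvectors.
Proposition~\ref{prop_test} allows one to argue in the opposite direction.
It takes the place of the induction along a flag in the proof of \cite[Thm.~3]{AZ1}.
\end{remark}

\section{} \label{S_stable}

We can now prove the conjecture of~\cite{AA}, that is, \cite[Cor.~3]{AZ1}.

\begin{theorem} \label{thm_stable}
Each $G$-stable prime divisor $D \subset X$ is moved by a $B$-root subgroup.
\end{theorem}

\begin{proof}
Since $X$ is normal, some point $x \in D$ is smooth on both $X$ and~$D$.
Since $X$ is affine, its tangent sheaf is generated by global sections, so some vector field takes a value in $T_xX \setminus T_xD$ at~$x$.
Hence the derivations tangent to~$D$ form a proper $G$-submodule of $\Der A$.
By complete reducibility, the rational $G$-module $\Der A$ is generated by its $B$-eigenvectors.
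One of them is therefore not tangent to~$D$, and Theorem~\ref{thm_key} applies.
\end{proof}

\begin{remark}
For smooth complete toroidal varieties, the $G$-module of vector fields modulo those tangent to the boundary was determined by Bien and Brion~\cite{BB}.
Chernov and Rolgin~\cite[\S\,3]{CR} use its highest weight vectors to produce $B$-root subgroups.
In that setting the connected automorphism group is algebraic and all vector fields are integrable.
This fails for affine varieties, and Theorem~\ref{thm_key} supplies the missing integrability.
\end{remark}

\section{} \label{S_colors}

For a color, the required vector field can be written down.
The Lie algebras $\mathfrak t \subset \mathfrak b \subset \mathfrak g$ of $T \subset B \subset G$ act on~$A$ by derivations.
Choose root vectors $e_\beta \in \mathfrak g$ with $[e_\beta, e_{-\beta}] = \beta^\vee$.
For a simple root~$\alpha$, let $Q_\alpha$ be the parabolic subgroup with Lie algebra $\mathfrak b \oplus \KK e_{-\alpha}$.

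\begin{proposition} \label{prop_color}
Let $D$ be a color and $\alpha$ a simple root with $Q_\alpha D \ne D$.
Suppose that $f \in A \setminus I_D$ is a $B$-eigenvector whose weight $\lambda$ satisfies $\langle \alpha^\vee, \lambda \rangle \ne 0$.
Then $D$ is moved by a $B$-root subgroup of weight $2\lambda - \alpha$.
\end{proposition}

\begin{proof}
Put $f' = e_{-\alpha}f$.
For a positive root $\beta$ we have $e_\beta f = 0$ and
\begin{equation} \label{eqn_raise}
e_\beta f' = [e_\beta, e_{-\alpha}]f =
\begin{cases}
\langle \alpha^\vee, \lambda \rangle f & \text{if } \beta = \alpha,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
So $f \wedge f' \in \bigwedge^2_\KK A$ is a $B$-eigenvector of weight $2\lambda - \alpha$.

Let $\{x_i\}$ be a basis of $\mathfrak g$ made up of all the $e_\beta$ and a basis of~$\mathfrak t$.
Let $\{x^i\}$ be the dual basis with respect to a nondegenerate $G$-invariant symmetric form.
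The Casimir tensor $\sum_i x_i \otimes x^i$ is $G$-invariant, so the derivation
\[
\partial = \sum_i \bigl( f \, x_i(f') - f' \, x_i(f) \bigr)\, x^i
\]
is the image of $f \wedge f'$ under a $G$-equivariant linear map $\bigwedge^2_\KK A \to \Der A$.
It is therefore $B$-normalized of weight $2\lambda - \alpha$.

We have $x^i \in \mathfrak b$ unless $x_i = e_\beta$ with $\beta$ positive, in which case $x^i$ is a nonzero multiple of~$e_{-\beta}$.
Hence (\ref{eqn_raise}) gives
\[
\partial \in c f^2 e_{-\alpha} + A\mathfrak b \quad \text{for some } c \in \KK \setminus \{0\}.
\]
The elements of $A\mathfrak b$ are tangent to~$D$, whereas $e_{-\alpha}$ is not, because $Q_\alpha D \ne D$.
As $f$ lies outside the prime ideal~$I_D$, the derivation $\partial$ is not tangent to~$D$, and Theorem~\ref{thm_key} applies.
\end{proof}

Let $M \subset \mathfrak X(T)$ be the lattice of weights of $B$-eigenvectors in~$\KK(X)$, and fix such an eigenvector $f_\lambda$ for each $\lambda \in M$.
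For $D \in \mathcal D^B$, let $\varkappa(D) \in \Hom(M,\QQ)$ be the functional $\lambda \mapsto \ord_D (f_\lambda)$.
These finitely many functionals generate a convex cone~$\mathcal E$.
A color $D$ has \textit{type}~$(T)$ if there are a simple root $\alpha$ and a color $D' \ne D$ such that neither $D$ nor $D'$ is $Q_\alpha$-stable (compare \cite[\S\,2]{AZ1}).
Theorem~\ref{thm_stable} and the next result together give \cite[Cor.~2]{AZ1}.

\begin{theorem} \label{thm_color}
Let $D$ be a color of type~$(T)$.
Suppose that some extremal ray of $\mathcal E$ contains $\varkappa(D)$ but contains no $\varkappa(E)$ with $E \in \mathcal D^B \setminus \{D\}$.
Then $D$ is moved by a $B$-root subgroup.
\end{theorem}

\begin{proof}
Take $\alpha$ and $D'$ as in the definition of type~$(T)$.
Choose $\lambda \in M$ that is zero on the given ray and positive on the rest of~$\mathcal E$.
Then $f_\lambda$ has no poles, so it lies in~$A$, and it vanishes on $D'$ but not on~$D$.
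If $\langle \alpha^\vee, \lambda \rangle$ were zero, the connected group $Q_\alpha$ would preserve the line $\KK f_\lambda$.
It would then preserve every component of the zero set of~$f_\lambda$, including~$D'$.
So $\langle \alpha^\vee, \lambda \rangle \ne 0$, and Proposition~\ref{prop_color} applies.
\end{proof}

\section{} \label{S_weights}

We finish with the two results of~\cite{AZ1} that concern open subsets of~$X$.
Let $\mathcal F$ be a set of colors and let $X_{\mathcal F}$ be the complement of their union.
Fix a linear projection $\mu \mapsto \overline\mu$ of $\mathfrak X(T) \otimes \QQ$ onto $M \otimes \QQ$.
The following statement contains \cite[Thm.~4]{AZ1}.
The estimate of orders on generators is taken from there, but no description of the derivations is required.

\begin{theorem} \label{thm_constants}
There are constants $C_D$, $D \in \mathcal F$, such that a $B$-normalized derivation $\partial$ of $\KK[X_{\mathcal F}]$ preserves $A$ whenever its weight $\mu$ satisfies $\langle \varkappa(D), \overline\mu \rangle \ge C_D$ for all $D \in \mathcal F$.
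\end{theorem}

\begin{proof}
The derivations of $\KK(X)$ form a finite-dimensional vector space over~$\KK(X)$.
Among the $B$-normalized ones choose a maximal linearly independent system $\xi_1, \ldots, \xi_r$, with weights $\mu_1, \ldots, \mu_r$.
Let $F_1, \ldots, F_s$ generate~$A$, and take
\[
C_D \ge \langle \varkappa(D), \overline{\mu_i} \rangle - \ord_D (\xi_i F_j) \quad \text{for all } i,j \text{ with } \xi_i F_j \ne 0.
\]
Extend $\partial$ to $\KK(X)$ and write $\partial = \sum_i h_i \xi_i$.
The coefficients are unique, so each nonzero $h_i$ is a $B$-eigenvector of weight $\mu - \mu_i \in M$.
Thus $\ord_D (h_i) = \langle \varkappa(D), \overline\mu - \overline{\mu_i} \rangle$.
By the choice of the constants, $\partial F_j$ has no pole along any $D \in \mathcal F$.
It is also regular on~$X_{\mathcal F}$, so $\partial F_j \in A$ by normality.
\end{proof}

In~\cite{AZ1} this is applied to an explicit family of LNDs, which is defined in the following setting.
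Let $P = L \ltimes P_u$ be a Levi decomposition of a parabolic subgroup $P \supset B$, with $L \supset T$.
Suppose that $X_{\mathcal F}$ is $P$-stable and $P$-equivariantly isomorphic to $P_u \times Z$.
Here $P_u$ acts by left translations on the first factor, while $L$ acts on $P_u$ by conjugation and on $Z$ through the torus $L/[L,L]$.
(In \cite[\S\,6]{AZ1} this decomposition is provided by the local structure theorem.)
Let $\Omega$ be the set of highest weights of the $L$-module $\mathfrak p_u = \mathrm{Lie}(P_u)$.
For $\beta \in \Omega$, let $\delta_\beta$ be the left-invariant vector field on~$P_u$ defined by~$e_\beta$.
We regard vector fields on either factor as vector fields on the product.
The next statement is \cite[Thm.~3]{AZ1}.

\begin{proposition}
The $B$-normalized LNDs of weight $\mu$ on $\KK[P_u \times Z]$ are exactly the derivations
\begin{equation} \label{eqn_local}
\partial_Z + \sum_\beta c_\beta f_{\mu - \beta} \delta_\beta, \qquad c_\beta \in \KK,
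\end{equation}
where $\partial_Z$ is a $T$-normalized LND of weight $\mu$ on $\KK[Z]$, possibly zero, and the sum is over all $\beta \in \Omega$ with $\mu - \beta \in M$ and $f_{\mu - \beta} \in \KK[Z]$.
\end{proposition}

\begin{proof}
A $P_u$-invariant derivation preserves the algebra $\KK[Z]$ of $P_u$-invariants.
After subtracting its restriction to~$\KK[Z]$, we are left with a combination of left-invariant vector fields on~$P_u$ with coefficients in~$\KK[Z]$.
So the $P_u$-invariant derivations form the $L$-module $\Der \KK[Z] \oplus (\KK[Z] \otimes \mathfrak p_u)$.
Since $[L,L]$ acts trivially on~$Z$, the $(B \cap L)$-semiinvariants of weight $\mu$ in this module are the derivations~(\ref{eqn_local}) in which $\partial_Z$ is any $T$-normalized derivation of weight~$\mu$.
Such a derivation acts as $\partial_Z$ on the subalgebra $\KK[Z]$, which contains all $B$-eigenvectors.
By Proposition~\ref{prop_test}, it is locally nilpotent if and only if $\partial_Z$ is.
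\end{proof}

\endgroup

\end{document}
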